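\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\B{\mathbb B}
\def\Re{\operatorname{Re}}
\def\Lloc{L^1_{\rm loc}}

\title{Limit Distribution of Zeros\\ of Holonomic Sequences of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the zeros of every holonomic sequence of complex polynomials $P_n$ have a limit distribution, once the indices are split into finitely many arithmetic progressions and a set of density zero is removed. Both precautions are necessary. Asymptotically all non-zero roots live at finitely many scales $|z|\asymp n^\alpha$, $\alpha\in\Q$. At each scale the limit measure is carried by finitely many points and arcs of generalized Szeg\H{o} curves $|A(w){\rm e}^{B(w)}|=1$, with $A$, $B$ algebraic. At the scale $\alpha=0$ a linear recurrence with polynomial coefficients suffices, and any number of variables is allowed. This extends the Beraha--Kahane--Weiss theorem to such recurrences with no genericity assumption.

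\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 30C15; 39A06; 31A15; 33C45.
\end{abstract}

\section{Introduction}

A sequence of complex polynomials $P_n(z)$ is \emph{P-recursive} if for all large $n$ it satisfies a recurrence
\begin{gather}\label{eq:rec}
\sum_{j=0}^r a_j(n,z)P_{n+j}(z)=0,\qquad a_j\in\C[n,z],\quad a_0a_r\neq0.
\end{gather}
For a single variable $z$, the sequence is \emph{holonomic} if its generating series $\sum_nP_n(z)t^n$ is D-finite, meaning that the partial derivatives of this series span a finite-dimensional space over $\C(t,z)$. A holonomic sequence is P-recursive, and it also satisfies a non-trivial differential equation
\begin{gather}\label{eq:ode}
\sum_{j=0}^s b_j(n,z)\,\theta^jP_n(z)=0,\qquad b_j\in\C[n,z],\quad \theta=z\frac{{\rm d}}{{\rm d}z}.
\end{gather}
Examples include the Hermite, Laguerre, Bessel and Jacobi polynomials, the Ap\'ery polynomials, the numerators of the diagonal Pad\'e approximants of ${\rm e}^z$, and the partial sums of any D-finite power series.

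Two classical results indicate what to expect of the zeros. If the $a_j$ do not depend on $n$, the theorem of Beraha, Kahane and Weiss \cite{BKW} (see also \cite{Sok}) says that, under non-degeneracy assumptions, the zeros accumulate at isolated points and on the curves where two dominant characteristic roots have the same modulus. For the partial sums of ${\rm e}^z$, Szeg\H{o} \cite{Sze} found that the zeros divided by $n$ fill a loop of the transcendental curve $|w{\rm e}^{1-w}|=1$. Similar pictures have since been established for many individual families, usually by a saddle point analysis of an integral representation; see, e.g., \cite{BHS,JN,SV}. For a general holonomic sequence this leaves three questions:
\begin{enumerate}\itemsep=0pt
\item[1)] Do the suitably rescaled root-counting measures converge?
\item[2)] On what curves can the limit live?
\item[3)] Which rescalings are needed to see all the zeros?
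\end{enumerate}

The general methods known to us give partial answers. Kuijlaars and Van Assche \cite{KVA} treat three-term recurrences of orthogonal polynomials, whose zeros are real. For complex coefficients their method identifies the limit potential near infinity, but does not show that the measures converge; this obstacle is discussed in \cite{Sha,ST}. The method of Bergkvist and Rullg{\aa}rd \cite{BR} extracts from \eqref{eq:ode} an algebraic equation for the Cauchy transform of any \emph{subsequential} limit; see \cite{AB} for hypergeometric polynomials. The closest earlier work is that of Borcea, B{\o}gvad and Shapiro \cite{BBS}, who proved a Poincar\'e--Perron theorem with a holomorphic parameter for recurrences with convergent coefficients. It describes the zeros, without rescaling, for generic initial data, whose growth is governed by a simple dominant root. Natural sequences often violate this assumption, being subdominant solutions on whole open sets (Example~\ref{ex:binomial}).

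In this article we answer all three questions for arbitrary holonomic sequences (Theorems~\ref{th:scaled} and~\ref{th:scales}). For unscaled zeros we answer the first two for arbitrary P-recursive sequences in any number of variables (Theorem~\ref{th:fixed}). The characteristic roots may be multiple, may have identically equal moduli, and may belong to different factorial orders of growth. Nothing is assumed about the initial data.

The main difficulty is that $P_n(n^\alpha w)$ is in general no longer P-recursive. We overcome it by a confluence. In the coefficient of $w^j$ we replace $n^{\alpha j}$ by a quotient of Gamma functions depending on a large parameter $L$. For finite $L$ the new sequence is holonomic and needs no rescaling, while as $L\to\infty$ the replacement and its inverse act almost locally in $w$. This forces the original potentials to converge. The underlying limit is the classical one leading from the hypergeometric to the confluent hypergeometric equation, which Ramis \cite{Ram} used to approach an irregular problem through regular ones.

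\section{Statement of results}

Throughout, $z\in\C^d$ and $\alpha\in\Q$. Whenever $\alpha\ne0$ or a sequence is called holonomic, it is understood that $d=1$. Plurisubharmonic functions are not identically $-\infty$.

\begin{Definition}[limit potential]
Let $E\subset\N$. A sequence of polynomials $Q_n$ has the \emph{limit potential $U$ at the scale $\alpha$ off $E$} if $U$ is plurisubharmonic on $\C^d$ and, for some $\kappa=\kappa(\alpha)\in\Q$,
\begin{gather}\label{eq:vn}
v_n(w):=\frac1n\log\frac{|Q_n(n^\alpha w)|}{(n!)^{\kappa}}\longrightarrow U(w)\qquad\text{in }\Lloc(\C^d),\quad n\to\infty,\ n\notin E.
\end{gather}
\end{Definition}

In this case the zero divisors of $Q_n(n^\alpha w)$, divided by $n$, converge as currents. For $d=1$ this reads
\[
\frac1n\sum_{Q_n(\zeta)=0}\delta_{\zeta/n^\alpha}\longrightarrow\nu_\alpha:=\frac1{2\pi}\Delta U
\]
against compactly supported continuous functions. Zeros are always counted with multiplicity.

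\begin{Definition}[characteristic equations]\label{def:char}
Let $Q_n$ satisfy a recurrence \eqref{eq:rec} and, if $\alpha\neq0$, an equation \eqref{eq:ode}. Define non-zero polynomials $\chi=\chi_{\alpha,\kappa}$ and $\psi=\psi_\alpha$ as the leading terms, for $n\to\infty$, in
\begin{gather*}
\sum_j a_j(n,n^\alpha w)\,n^{\kappa j}x^j=n^{e}\big(\chi(w,x)+o(1)\big),\qquad
\sum_j b_j(n,n^\alpha w)\,n^{j}\sigma^j=n^{e'}\big(\psi(w,\sigma)+o(1)\big).
\end{gather*}
Outside a proper algebraic set $\Sigma$, the distinct non-zero roots $\rho_i(w)$ of $\chi(w,\cdot)$ and the distinct roots $\sigma_j(w)$ of $\psi(w,\cdot)$ are holomorphic and constant in number. The \emph{candidates} are the pluriharmonic germs
\begin{gather}\label{eq:candidates}
\log|\rho_i(w)|+\alpha\Re\sigma_j(w),
\end{gather}
the second term being omitted if $\alpha=0$. Let $\Gamma_\alpha$ be the union of $\Sigma$ and of the set of points at which two candidates, distinct as germs, take the same value.
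\end{Definition}

The set $\Gamma_\alpha$ is closed and has measure zero. It is semialgebraic for $\alpha=0$, and it is always definable in the real exponential field. By analytic cell decomposition \cite{DM}, its complement has finitely many components, and for $d=1$ it consists of finitely many points and analytic arcs. These arcs lie on curves
\begin{gather}\label{eq:szego}
\big|A(w){\rm e}^{B(w)}\big|=1,\qquad A=\rho_i/\rho_k,\quad B=\alpha(\sigma_j-\sigma_l).
\end{gather}

\subsection{Unscaled zeros}

\begin{Theorem}[P-recursive sequences]\label{th:fixed}
Let $P_n\in\C[z_1,\dots,z_d]$ be P-recursive. There is an integer $M\geq1$ such that each subsequence $Q_n=P_{Mn+a}$, $0\le a<M$, which is not eventually zero is P-recursive and has the following properties.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] It has a limit potential $U$ at the scale $0$ off a set of density zero.
\item[$(b)$] For any recurrence satisfied by $Q_n$, the function $U$ coincides with a candidate $\log|\rho_i|$ near each point outside $\Gamma_0$.
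\end{enumerate}
In particular, for $d=1$ the limit measure is carried by finitely many points and real algebraic arcs.
\end{Theorem}

\begin{Example}[a subdominant sequence]\label{ex:binomial}
The binomial sections $P_n=\sum_{j\le n}\binom{2n}{j}z^j$, see \cite{JN}, satisfy
\[
P_{n+1}-(1+z)^2P_n=\binom{2n}{n}z^{n+1}\Big(\frac n{n+1}-z\Big).
\]
Eliminating the right side gives a recurrence with characteristic roots $(1+z)^2$ and $4z$. Since $\deg P_n=n$, one has $U=\log|4z|$ near infinity, where $4z$ is the smaller root. So $U$ need not be the maximum of the candidates.
\end{Example}

P\'olya \cite{Pol} showed that the zeros of high derivatives of a rational function of one variable approach the Voronoi diagram of its poles. B{\o}gvad and H\"agg \cite{BH} found the limit measure, and obtained an analogue in several variables for generic configurations of polar hyperplanes. Theorem~\ref{th:fixed} gives the existence of a limit for any polar divisor.

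\begin{Corollary}[mixed derivatives]\label{cor:polya}
Let $F,G\in\C[z_1,\dots,z_d]$, $G\neq0$, and $\beta\in\N^d\setminus\{0\}$. Then the conclusions of Theorem~{\rm\ref{th:fixed}} hold for the numerators $P_n=G^{\,n|\beta|+1}\partial^{\,n\beta}(F/G)$.
\end{Corollary}

\subsection{Rescaled zeros and Szeg\H{o} curves}

\begin{Theorem}[holonomic sequences]\label{th:scaled}
Let $P_n\in\C[z]$ be holonomic. There are an integer $M\ge1$ and a set $E$ of density zero such that each subsequence $Q_n=P_{Mn+a}$, $0\le a<M$, which is not eventually zero has the following properties for every $\alpha\in\Q$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] It has a limit potential $U$ at the scale $\alpha$ off $E$.
\item[$(b)$] For any equations \eqref{eq:rec}, \eqref{eq:ode} satisfied by $Q_n$, the function $U$ coincides with a candidate \eqref{eq:candidates} near each point outside $\Gamma_\alpha$.
\end{enumerate}
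In particular, $\nu_\alpha$ is carried by finitely many points and arcs of curves \eqref{eq:szego}.
\end{Theorem}

\begin{Theorem}[finitely many scales]\label{th:scales}
For $Q_n$ and $E$ as in Theorem~{\rm\ref{th:scaled}} there is a finite set $\mathsf A\subset\Q$ with the following property. For every $\epsilon>0$ there is $T>1$ such that, for all large $n\notin E$, all but at most $\epsilon n$ of the non-zero roots of $Q_n$ lie in the annuli
\[
T^{-1}n^\alpha\le|z|\le Tn^\alpha,\qquad\alpha\in\mathsf A.
\]
\end{Theorem}

Thus no mass is lost at intermediate scales such as $n^\alpha\log n$, or at superpolynomial ones. Translations of $z$ preserve holonomicity, so both theorems also apply to rescalings about any other point.

\begin{Example}[partial sums]
If $g(z)$ is a D-finite power series, convergent or not, its partial sums have the D-finite generating series $g(tz)/(1-t)$, so the theorems apply to them. For $g={\rm e}^z$,
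\[
(n+2)(P_{n+2}-P_{n+1})=z(P_{n+1}-P_n),\qquad(\theta-n-1)(z-\theta)P_n=0.
\]
With $\alpha=1$, $\kappa=0$ we get $\chi=(x-1)(x-w)$ and $\psi=(\sigma-1)(w-\sigma)$. The candidates $\Re w$ and $\log|w|+1$ agree exactly on Szeg\H{o}'s curve.
\end{Example}

\begin{Remark}
The theorems leave finitely many possibilities for $U$ at a given scale and with a given $\kappa$. They do not say which one occurs, since this depends on the solution and not only on the equations. We make no claim about scales $\alpha\neq0$ for P-recursive sequences that are not holonomic.
\end{Remark}

\subsection{Exceptional indices}

\begin{Example}[sharpness]
The sequence $(1+(-1)^n)z^n-1$ shows that arithmetic progressions are needed. To see that $E$ is needed, take an irrational $\vartheta$ with $\operatorname{dist}(q\vartheta,\Z)<{\rm e}^{-q}$ for infinitely many $q\in\N$, and let
\[
P_n=\sin(\pi n\vartheta)z^n-1.
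\]
The generating series is rational, and the zeros lie on the circle of radius $|\sin\pi n\vartheta|^{-1/n}$. This radius tends to $1$ along a set of density one. For every $M$, however, it is at least ${\rm e}^{1/M}+o(1)$ along the indices $n=Mq$.
\end{Example}

In many applications neither precaution is needed.

\begin{Proposition}[convergence of the whole sequence]\label{prop:full}
Let $P_n$ be holonomic, or let it be P-recursive and $\alpha=0$. Suppose that it is not eventually zero and that one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $d=1$ and $P_{n+1}=\sum_{j=0}^k c_j(n,z)\theta^jP_n$ for large $n$, with $c_j\in\C(n,z)$;
\item[$(ii)$] for each $\kappa$ and almost every $w$, the non-zero roots of $\chi_{\alpha,\kappa}(w,\cdot)$ are simple and have distinct moduli.
\end{enumerate}
Then $P_n$ itself has a limit potential at the scale $\alpha$ off $E=\varnothing$.
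\end{Proposition}

\section{Proofs}

A single polynomial $Q_n$ may be abnormally small, so we first study the maximum of several consecutive ones. We show that the corresponding potentials converge with no exceptional indices, first for $\alpha=0$ (Section~\ref{sec:windows}) and then, by confluence, for all $\alpha$ (Section~\ref{sec:confluence}). In Section~\ref{sec:individual} we return to single polynomials. Section~\ref{sec:equations} identifies the possible values of the limit, and Section~\ref{sec:main} completes the proofs.

\subsection{Preliminaries}

Let $\B$ be the closed unit ball of $\C^d$.

\begin{Lemma}[compactness]\label{lem:compact}
Let $u_n=\frac1n\log\max_i|f_{n,i}|$, where for each $n$ the $f_{n,i}$ are finitely many polynomials of degree at most $Dn$, not all zero.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $\max_\B u_n$ is bounded, then $(u_n)$ is relatively compact in $\Lloc$, with plurisubharmonic limit points.
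\item[$(b)$] If $u_n\to U$ in $\Lloc$, then the gradients converge in $\Lloc$, and $\max_Bu_n\to\max_BU=\sup_{\operatorname{int}B}U$ for every closed ball $B$.
\item[$(c)$] If $u_n$ converges almost everywhere in $[-\infty,+\infty]$, and the limit is finite on a set of positive measure, then $u_n$ converges in $\Lloc$. The same holds if $u_n$ converges locally in measure to an almost everywhere finite function.
\end{enumerate}
\end{Lemma}

\begin{proof}
The degree bound gives $u_n(w)\le\max_\B u_n+D\log^+|w|$. So (a) and (b) follow from the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Section~3.2]{Hor}, together with the continuity of $\max_BU$ in the radius of $B$.

For (c), put $\gamma_n=\max_\B u_n$. By (a), every subsequence has a further subsequence along which $u_n-\gamma_n$ converges in $\Lloc$ and almost everywhere. Evaluating at a point where both $u_n$ and $u_n-\gamma_n$ have finite limits, we see that $\gamma_n$ converges. Hence $u_n$ converges in $\Lloc$ along this subsequence, necessarily to its pointwise limit. Convergence in measure reduces to this case by passing to subsequences.
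\end{proof}

Call an array $(c_{n,j})$ D-finite if $\sum c_{n,j}t^nz^j$ is D-finite. We use the following standard facts \cite{Lip1,Lip2,Zei}.
\begin{enumerate}\itemsep=0pt
\item[(H1)] A holonomic sequence satisfies non-trivial equations \eqref{eq:rec} and \eqref{eq:ode}.
\item[(H2)] If $(c_{n,j})$ and $(c'_{n,j})$ are D-finite, then so are $(c_{n,j}c'_{n,j})$ and $(c_{Mn+a,j})$.
\item[(H3)] If a numerical sequence $(g_m)$ is P-recursive, then the arrays $(g_n)$, $(g_j)$ and $(g_{n+j})$ are D-finite.
\end{enumerate}
For the last array, the generating series is $(tg(t)-zg(z))/(t-z)$, where $g(t)=\sum g_mt^m$.

The next lemma is a form of exponential dichotomy. The leading and trailing coefficients of $\chi$ are allowed to vanish.

\begin{Lemma}[dominant and subdominant solutions]\label{lem:dich}
Suppose that $\chi(x)=\sum_{j=0}^rc_jx^j$ has no zero on the circle $|x|={\rm e}^\lambda$. There are $\eta,C>0$ with the following property. If
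\[
\sum_{j=0}^rc_j(m)y_{m+j}=0,\qquad|c_j(m)-c_j|\le\eta\qquad\text{for } m_1\le m<m_2,
\]
then $Z_m={\rm e}^{-\lambda m}\max_{0\le i<r}|y_{m+i}|$ satisfies
\begin{gather}\label{eq:dich}
Z_m\le C\max\big({\rm e}^{-\eta(m-m_1)}Z_{m_1},\ {\rm e}^{-\eta(m_2-m)}Z_{m_2}\big),\qquad m_1\le m\le m_2.
\end{gather}
\end{Lemma}

\begin{proof}
Replacing $y_m$ by ${\rm e}^{-\lambda m}y_m$, we may assume $\lambda=0$. On the unit circle, $1/\chi=\sum_{k\in\Z}g_kx^k$ with $|g_k|\le C_0{\rm e}^{-2\eta_0|k|}$ for some $\eta_0>0$. Set $y_m=0$ outside $[m_1,m_2+r-1]$, and let $f_m=\sum_jc_jy_{m+j}$ for $m\in\Z$. Then $y_m=\sum_kg_kf_{m+k}$.

For $\epsilon>0$ put
\[
\omega_m=\epsilon+\max\big({\rm e}^{-\eta_0|m-m_1|}Z_{m_1},\ {\rm e}^{-\eta_0|m-m_2|}Z_{m_2}\big),\qquad S=\max_m|y_m|/\omega_m,
\]
and note that $\omega_{m+k}\le{\rm e}^{\eta_0|k|}\omega_m$. For $m_1\le m<m_2$ we have $f_m=\sum_j(c_j-c_j(m))y_{m+j}$. For $m_1-r\le m<m_1$ we have $f_m=O(Z_{m_1})$, for $m_2\le m<m_2+r$ we have $f_m=O(Z_{m_2})$, and all other $f_m$ vanish. Therefore $|f_m|\le C_1(1+\eta S)\omega_m$ for all $m$, and hence $S\le C_2(1+\eta S)$. The constants depend only on $\chi$ and $r$. If $\eta\le\min(\eta_0,1/(2C_2))$, then $S\le2C_2$. Now let $\epsilon\to0$.
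\end{proof}

\subsection{Windows of consecutive terms}\label{sec:windows}

From now on $Q_n$ is a P-recursive sequence that is not eventually zero, and $K=\C(n,z)$. Call $r\geq1$ \emph{admissible} if every shift $Q_{n+i}$, $i\ge0$, is a $K$-linear combination of $Q_n,\dots,Q_{n+r-1}$ for large $n$. The order of any recurrence is admissible, and so is every larger integer. For admissible $r$, define the \emph{window potentials}
\begin{gather}\label{eq:un}
u_n(w)=\frac1n\log\frac{\max_{0\le i<r}|Q_{n+i}(n^\alpha w)|}{(n!)^\kappa}.
\end{gather}
For large $n$ they are not identically $-\infty$. By induction, the recurrence gives $\deg Q_n=O(n)$. We fix an integer $D\geq1$ such that, for each fixed $i$, $\deg Q_{n+i}\le Dn$ for large $n$. Thus Lemma~\ref{lem:compact} applies.

Looking at the leading terms of numerator and denominator, we see that each $c\in K$ satisfies
\begin{gather}\label{eq:poly}
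|c(n,n^\alpha w)|\le n^{O(1)}\quad\text{as }n\to\infty,\qquad\text{for almost every }w.
\end{gather}
So the window potentials for two admissible values of $r$ differ by $o(1)$ almost everywhere. By Lemma~\ref{lem:compact}(c), \emph{they converge in $\Lloc$ along the same subsequences and to the same limits}.

\begin{Proposition}\label{prop:fixed}
For $\alpha=0$ and a suitable $\kappa\in\Q$, the window potentials converge in $\Lloc$.
\end{Proposition}

\begin{proof}
Let $r$ be the order of a recurrence for $Q_n$. We use the Perron--Kreuser theorem (\cite{Kre}; see also \cite{MS}). It states that if $(q_n)$ is a numerical solution, not eventually zero, of a linear recurrence with polynomial coefficients, then
\[
0<\limsup_{n\to\infty}\big|q_n/(n!)^\kappa\big|^{1/n}<\infty
\]
for one of finitely many rational numbers $\kappa$ determined by the degrees of the coefficients.

For almost every $z$, the sequence $Q_n(z)$ is not eventually zero and the degrees of the $a_j(\cdot,z)$ have their generic values. Fix such a $z$, let $\kappa=\kappa_z$ be given by the theorem, and put $y_n=Q_n(z)/(n!)^\kappa$ and ${\rm e}^{\lambda_0}=\limsup|y_n|^{1/n}$. After division by a power of $n$, the coefficients of the recurrence for $y_n$ converge to those of the non-zero polynomial $\chi_{0,\kappa}(z,\cdot)$.

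Take $\lambda<\lambda_0$ such that no root has modulus ${\rm e}^\lambda$, and apply Lemma~\ref{lem:dich} with a fixed large $m_1$. The sequence $Z_m$ is unbounded, so $Z_m>CZ_{m_1}$ for some $m>m_1$. For this $m$, inequality \eqref{eq:dich} gives $Z_{m_2}\ge Z_m/C$ for all $m_2\ge m$. Letting $\lambda\uparrow\lambda_0$, we obtain
\[
\frac1n\log\max_{0\le i<r}|y_{n+i}|\longrightarrow\lambda_0.
\]

Now choose $\kappa$ such that $\kappa_z=\kappa$ on a set of positive measure. Then $u_n(z)$ has a limit in $[-\infty,+\infty]$ almost everywhere, and this limit is finite on that set. Lemma~\ref{lem:compact}(c) finishes the proof.
\end{proof}

\subsection{Confluence}\label{sec:confluence}

Write $B(w,\delta)=\{w'\in\C:|w'-w|\le\delta|w|\}$.

\begin{Lemma}[slowly varying multipliers act locally]\label{lem:mult}
Let $f(w)=\sum_{j=0}^Nc_jw^j$ with $N\geq1$, and let $0<\delta\le1$. If $h(s)$ is holomorphic and bounded by $H$ on $|s|\le3N/\delta$, then
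\[
\Big|\sum_{j=0}^Nh(j)c_jw^j\Big|\le2H\max_{B(w,\delta)}|f|.
\]
\end{Lemma}

\begin{proof}
Let $h_k$ be the $k$-th forward difference of $h$ at $0$. Newton's formula $h(j)=\sum_kh_k\binom jk$ gives
\[
\sum_jh(j)c_jw^j=\sum_{k=0}^Nh_k\frac{w^kf^{(k)}(w)}{k!}.
\]
The number $h_k$ is an average of $h^{(k)}$ over $[0,k]$, and this segment is at distance at least $2N/\delta$ from the boundary of the disc. By Cauchy's inequalities,
\[
|h_k|\le Hk!\Big(\frac\delta{2N}\Big)^k\le H\Big(\frac\delta2\Big)^k,\qquad
\Big|\frac{w^kf^{(k)}(w)}{k!}\Big|\le\delta^{-k}\max_{B(w,\delta)}|f|.
\]
Summing over $k$ proves the lemma.
\end{proof}

\begin{Proposition}\label{prop:scaled}
If $Q_n$ is holonomic, then for every $\alpha\in\Q$ and a suitable $\kappa\in\Q$ the window potentials converge in $\Lloc$.
\end{Proposition}

\begin{proof}
Write $Q_n=\sum_jc_{n,j}z^j$ and $\alpha=p/q$, with $p\in\Z$, $q\ge1$. Fix $0<\delta\le1$, put $R=3D/\delta$, and choose an integer $L>\max(2R,\,2|\alpha|R^2/\delta)$.

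\emph{The deformed sequence.} The numbers $g_m=\Gamma(1+m/q)^p$ satisfy $g_{m+q}=(1+m/q)^pg_m$, so $(g_m)$ and $(1/g_m)$ are P-recursive. By (H2) and (H3), the sequence
\[
\widetilde Q_n(w)=\sum_jc_{n,j}\,\frac{g_{qLn+j}}{g_{qLn}}\,L^{-\alpha j}w^j
\]
is holonomic, and it is not eventually zero. Choose $r$ admissible for both $Q$ and $\widetilde Q$. By (H1) and Proposition~\ref{prop:fixed}, the \emph{unscaled} window potentials $\widetilde u_n$ of $\widetilde Q$ converge, for some $\kappa\in\Q$, to a subharmonic function $\widetilde U$. Let $u_n$ be the window potentials of $Q$ at the scale $\alpha$, with the same $r$ and $\kappa$.

\emph{Comparison.} For $0\le i<r$, the polynomial $\widetilde Q_{n+i}(w)$ is obtained from $Q_{n+i}(n^\alpha w)$ by multiplying the coefficient of $w^j$ by ${\rm e}^{\phi(j)}$, where
\[
\phi(s)=p\log\frac{\Gamma(1+L(n+i)+s/q)}{\Gamma(1+L(n+i))}-\alpha s\log(Ln),\qquad\phi(0)=0.
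\]
The function $\phi$ is holomorphic on $|s|\le Rn$. By Stirling's formula,
\[
\phi'(s)=\alpha\log\Big(1+\frac s{qLn}\Big)+o(1)
\]
uniformly on this disc as $n\to\infty$. Hence $|\phi|\le(2|\alpha|R^2/L+o(1))n$ there, and so $2{\rm e}^{|\phi|}\le{\rm e}^{\delta n}$ for large $n$. Lemma~\ref{lem:mult}, with $N=Dn$ and $h={\rm e}^{\pm\phi}$, gives for large $n$ and all $w$
\begin{gather}\label{eq:compare}
u_n(w)\le\delta+\max_{B(w,\delta)}\widetilde u_n,\qquad
\widetilde u_n(w)\le\delta+\max_{B(w,\delta)}u_n.
\end{gather}
In particular,
\[
\max_{\frac12\B}\widetilde u_n-\delta\le\max_\B u_n\le\max_{2\B}\widetilde u_n+\delta.
\]
By Lemma~\ref{lem:compact}, $(u_n)$ is relatively compact in $\Lloc$. This property and the set of limit points do not depend on $r$, and the property can hold for only one $\kappa$. So neither $\kappa$ nor the limit points depend on $\delta$.

\emph{Uniqueness of the limit.} Let $U$ and $U'$ be two limit points of $(u_n)$. Pass to the limit in the first inequality of \eqref{eq:compare} along a subsequence converging to $U$, and in the second along one converging to $U'$. Since the \emph{whole} sequence $\widetilde u_n$ converges, Lemma~\ref{lem:compact}(b) gives, for almost every $w$,
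\[
U(w)\le\delta+\max_{B(w,\delta)}\widetilde U\le2\delta+\max_{B(w,3\delta)}U'.
\]
Let $\delta\to0$ along a sequence. As $U'$ is upper semicontinuous, $U\le U'$ almost everywhere. By symmetry $U=U'$.
\end{proof}

\subsection{From windows to single polynomials}\label{sec:individual}

The use of Szemer\'edi's theorem below follows an idea of B\'ezivin \cite{Bez} and Methfessel \cite{Met}, who applied it to the vanishing terms of numerical recurrence sequences.

Call $Q_n$ \emph{stable} if there is an $r$ such that, for all $k\ge1$ and $i\ge0$, there are $c_{ij}\in K$ with
\begin{gather}\label{eq:stable}
Q_{n+i}=\sum_{j=0}^{r-1}c_{ij}(n,z)\,Q_{n+jk}\qquad\text{for large }n.
\end{gather}
Taking $k=1$, we see that a stable sequence is P-recursive and that this $r$ is admissible.

\begin{Lemma}\label{lem:stable}
If $P_n$ is P-recursive, then for some $M$ all the sequences $P_{Mn+a}$ are stable.
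\end{Lemma}

\begin{proof}
Germs at $n=\infty$ of sequences in $\C(z)$ form a vector space over $K$, on which the shift $\mathsf S$ acts semilinearly. Let $V_k$ be the span of the germs $\mathsf S^{jk}P$, $j\ge0$. These spaces have finite dimension, and $V_{kl}\subseteq V_k$. Choose $M$ for which $r=\dim V_M$ is minimal. Then $V_{Mk}=V_M$ for all $k$.

If one of the germs $\mathsf S^{jMk}P$ lies in the span of its predecessors, then so do all the later ones. Hence $V_{Mk}$ is spanned by the germs with $j<r$. Expand $\mathsf S^{iM}P$ in terms of these, and substitute $Mn+a$ for $n$.
\end{proof}

\begin{Proposition}\label{prop:individual}
Let $Q_n$ be stable, and suppose that its window potentials converge at each scale $\alpha$ in some subset of $\Q$. Then there is a single set $E$ of density zero such that \eqref{eq:vn} holds at all these scales, with the same limits.
\end{Proposition}

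\begin{proof}
Take $r$ as in \eqref{eq:stable}. Fix $\alpha$, and let $U=\lim u_n$. For a closed ball $B$ and $\epsilon>0$, put
\[
E(\alpha,B,\epsilon)=\Big\{n:\ \max_Bv_n\le\max_BU-\epsilon\Big\}.
\]
We claim that this set has density zero. Otherwise there is $\gamma>0$ such that, for every $N$, the set has at least $\gamma N$ elements in infinitely many intervals of $N$ consecutive integers. By Szemer\'edi's theorem \cite{Szem}, for $N$ large enough each such subset contains an arithmetic progression of length $r$. Hence there is a fixed $k\geq1$ such that
\[
n,\ n+k,\ \dots,\ n+(r-1)k\in E(\alpha,B,\epsilon)
\]
for infinitely many $n$.

If $w\in\operatorname{int}B$, then the points $(n/(n+jk))^\alpha w$, $0\le j<r$, lie in $B$ for large $n$. So \eqref{eq:stable} and \eqref{eq:poly} show that, along these $n$,
\[
\limsup u_n(w)\le\max_BU-\epsilon\qquad\text{for almost every }w\in B.
\]
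Then $U\le\max_BU-\epsilon$ almost everywhere in $B$, hence everywhere in its interior. This contradicts Lemma~\ref{lem:compact}(b) and proves the claim.

Restrict to rational $\epsilon$ and to balls with rational centre and radius. This leaves countably many sets $E(\alpha,B,\epsilon)$. A union of sufficiently remote tails of them is a set $E$ of density zero that contains each of them up to finitely many elements.

Since $v_n\le u_n$, we now have $\max_Bv_n\to\max_BU$ for $n\notin E$ and every rational ball $B$. By Lemma~\ref{lem:compact}, the sequence $(v_n)_{n\notin E}$ is relatively compact, and each limit point $v$ satisfies $\max_Bv=\max_BU$ for all such $B$. An upper semicontinuous function is determined by these maxima, so $v=U$.
\end{proof}

\subsection{Equations for the limit}\label{sec:equations}

Let $U$ be the limit of the window potentials at the scale $\alpha$. For $d=1$ put $\sigma(w)=2w\,\partial U/\partial w$, a locally integrable function. Terms containing $\alpha\sigma$ are omitted when $\alpha=0$.

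\begin{Lemma}[the recurrence in the limit]\label{lem:euler}
For almost every $w$, the polynomial $\chi_{\alpha,\kappa}(w,\cdot)$ has a non-zero root $\rho$ such that
\[
U(w)=\log|\rho|+\alpha\Re\sigma(w).
\]
\end{Lemma}

\begin{proof}
Let $r$ be the order of the recurrence. Freeze $z=n^\alpha w$, and consider
\[
y_m=Q_m(n^\alpha w)/(m!)^\kappa,\qquad W_m=\max_{0\le i<r}|y_{m+i}|.
\]
For fixed $\tau>0$ and $m=\lfloor\tau n\rfloor$ we have
\begin{gather}\label{eq:ftau}
\frac1n\log W_m=\frac mn\,u_m\big((n/m)^\alpha w\big)+o(1)\longrightarrow f_w(\tau):=\tau U(\tau^{-\alpha}w)
\end{gather}
in $\Lloc$. Pass to a subsequence of $n$ along which this holds almost everywhere, for all rational $\tau>0$ at once.

Since $U\in W^{1,1}_{\rm loc}$, after a change on a null set $U$ is locally absolutely continuous on almost every open ray from the origin. So for almost every $w$ the function $f_w$ is differentiable at $\tau=1$, with
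\[
\lambda:=f_w'(1)=U(w)-\alpha\Re\sigma(w).
\]
Fix such a $w$ for which \eqref{eq:ftau} holds at all rational $\tau$ and $\chi(w,\cdot)\not\equiv0$.

The sequence $y_m$ satisfies the recurrence with coefficients
\[
c_j(m)=m^{-e}a_j(m,n^\alpha w)\big((m+j)!/m!\big)^\kappa.
\]
These are arbitrarily close to the coefficients of $\chi(w,\cdot)$ when $n$ is large and $m/n$ is close to~$1$. Suppose that $\chi(w,\cdot)$ has no zero of modulus ${\rm e}^\lambda$. For small rational $h>0$, apply Lemma~\ref{lem:dich} with $m_1=\lfloor(1-h)n\rfloor$, $m=n$ and $m_2=\lfloor(1+h)n\rfloor$. In the limit, $g(\tau)=f_w(\tau)-\lambda\tau$ satisfies
\[
g(1)\le\max\big(g(1-h),g(1+h)\big)-\eta h,
\]
with $\eta$ independent of $h$. This contradicts $g'(1)=0$.
\end{proof}

The next lemma is a variant of the argument of Bergkvist and Rullg{\aa}rd \cite{BR}.

\begin{Lemma}[logarithmic derivatives]\label{lem:logder}
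Let $f_n\in\C[w]$ be non-zero and of degree at most $Dn$. Put $\theta=w\frac{{\rm d}}{{\rm d}w}$ and $s_n=\theta f_n/(nf_n)$. Then $s_n$ is bounded in $\Lloc$, and for each $j$
\[
\frac{\theta^jf_n}{n^jf_n}-s_n^{\,j}\longrightarrow0\qquad\text{locally in measure.}
\]
\end{Lemma}

\begin{proof}
We have $s_n=\frac1n\sum_\zeta\frac w{w-\zeta}$, the sum being over the zeros of $f_n$. This gives the first claim. The difference in the second claim is a fixed polynomial in $s_n$ and the functions $n^{-i}\theta^is_n$, $i\ge1$, and each of its monomials contains at least one of the latter.

For $X=w/(w-\zeta)$ we have $\theta X=X-X^2$. Therefore
\[
|n^{-i}\theta^is_n|\le Cn^{-i-1}\sum_\zeta\Big(1+\Big|\frac w{w-\zeta}\Big|^{i+1}\Big).
\]
Raise this to the power $\frac3{2(i+1)}<1$. The result is at most $C'n^{-3/2}\sum_\zeta\big(1+|w/(w-\zeta)|^{3/2}\big)$, whose integral over a compact set is $O(n^{-1/2})$. So $n^{-i}\theta^is_n\to0$ locally in measure.
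\end{proof}

\begin{Lemma}[no jumps]\label{lem:jump}
If a plurisubharmonic function $U$ takes, at almost every point, the value of one of the candidates, then it coincides with a single candidate near each point outside $\Gamma_\alpha$.
\end{Lemma}

\begin{proof}
On a small ball disjoint from $\Gamma_\alpha$, the distinct candidates are strictly ordered: $h_1<\dots<h_l$. The function $(U-h_i)/(h_{i+1}-h_i)$, truncated to $[0,1]$, belongs to $W^{1,1}_{\rm loc}$ and takes only the values $0$ and $1$ almost everywhere. So it is constant. As this holds for every $i<l$, the function $U$ equals a single candidate almost everywhere in the ball. Both are subharmonic, so they are equal everywhere in it.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Take $M$ from Lemma~\ref{lem:stable}. Part (a) follows from Propositions~\ref{prop:fixed} and~\ref{prop:individual}. Part (b) follows from Lemmas~\ref{lem:euler} and~\ref{lem:jump}.
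\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polya}]
The quotient $\partial^{\,n\beta}(F/G)/(n\beta)!$ is the coefficient of $x^{n\beta}$ in $F(z+x)/G(z+x)$, which is a rational power series in $x$ over the field $\C(z)$. Over a field of characteristic zero, multisections and diagonals of D-finite series are D-finite \cite{Lip1,Lip2}. So these coefficients satisfy a linear recurrence over $\C(z)[n]$. Multiplication by $(n\beta)!\,G^{\,n|\beta|+1}$ preserves this property. Clearing denominators, we see that $P_n$ is P-recursive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scaled}]
Take $M$ from Lemma~\ref{lem:stable}. The sequences $Q_n$ are holonomic by (H2). So (a) follows from Propositions~\ref{prop:scaled} and~\ref{prop:individual}, with $E$ the union of the exceptional sets of the $M$ subsequences.

For (b), let $f_n(w)=Q_n(n^\alpha w)$ with $n\notin E$. By Lemma~\ref{lem:compact}(b), $s_n=2w\,\partial v_n/\partial w\to\sigma$ in $\Lloc$. Divide the differential equation by $n^{e'}f_n$ and apply Lemma~\ref{lem:logder}. This gives $\psi_\alpha(w,\sigma(w))=0$ almost everywhere. Together with Lemma~\ref{lem:euler}, it shows that $U$ takes the value of a candidate almost everywhere. Lemma~\ref{lem:jump} completes the proof.
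\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scales}]
For large $n\notin E$ let
\[
J_n(t)=\frac1{2\pi n}\int_0^{2\pi}\log\big|Q_n({\rm e}^{t+{\rm i}\varphi})\big|\,{\rm d}\varphi.
\]
This function is convex. By Jensen's formula, $nJ_n'(t+)$ is the number of zeros in $|z|\le{\rm e}^t$. The mean of $v_n$ over the unit circle lies between its mean over $\B$ and its maximum on $\B$, so it is bounded. Therefore
\begin{gather}\label{eq:jensen}
J_n(\alpha\log n)=\kappa(\alpha)\log n+O(1)\qquad\text{for each }\alpha\in\Q.
\end{gather}

\emph{The set $\mathsf A$.} By \eqref{eq:jensen}, $\kappa$ is a convex function on $\Q$. By Lemma~\ref{lem:euler}, the polynomial $\chi_{\alpha,\kappa(\alpha)}$ contains two different powers of $x$. So two monomials $n^az^bx^j$ and $n^{a'}z^{b'}x^{j'}$ of $\sum a_j(n,z)x^j$, with $j\neq j'$, satisfy
\[
a+\alpha b+\kappa(\alpha)j=a'+\alpha b'+\kappa(\alpha)j'.
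\]
Thus the graph of $\kappa$ lies in finitely many rational lines. Being convex, $\kappa$ is piecewise affine, with finitely many break points, all rational. Let $\mathsf A$ consist of these points and $0$.

\emph{Intermediate scales.} Suppose that $\kappa(\alpha)=p\alpha+c$ on an interval $[\alpha_1,\alpha_2]$ with rational ends. By \eqref{eq:jensen}, the convex function $J_n(t)-pt-c\log n$ is bounded, uniformly in $n$, at the ends and at the midpoint of $[\alpha_1\log n,\alpha_2\log n]$. So its absolute value is at most a constant $C$ on the whole interval. By convexity,
\begin{gather}\label{eq:slope}
|J_n'(t\pm)-p|\le\frac{2C}{\log T}\qquad\text{for }\ Tn^{\alpha_1}\le{\rm e}^t\le T^{-1}n^{\alpha_2}.
\end{gather}
Hence only $O(n/\log T)$ zeros lie between two consecutive annuli of the theorem.

Let $p_-$ and $p_+$ be the first and last slopes of $\kappa$. Applying \eqref{eq:slope} to the two unit intervals adjacent to the extreme points of $\mathsf A$, we see that it remains to prove
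\begin{gather}\label{eq:degree}
\deg Q_m\le(p_++o(1))m,\qquad\operatorname{ord}_0Q_m\ge(p_--o(1))m.
\end{gather}

\emph{Extreme scales.} Fix an irrational $p>p_+$, and write $a_j(m,z)=\sum_ba_{jb}(m)z^b$. The numbers $b+pj$ are pairwise distinct. Among the pairs with $a_{jb}\neq0$, let $(j_0,b_0)$ give the largest one. Fix $m_1$ such that, for $m\ge m_1$, the recurrence holds and $a_{j_0b_0}(m)\neq0$.

Let $|z|=N^\beta$, where $\beta$ is a large fixed integer and $N\to\infty$, and put $y_m=Q_m(z)|z|^{-pm}$. Divide the recurrence for $y_m$ by $a_{j_0b_0}(m)z^{b_0}|z|^{pj_0}$. If $\beta$ is large enough, the resulting coefficients tend to those of the monomial $x^{j_0}$, uniformly for $m_1\le m\le N$. So Lemma~\ref{lem:dich} applies, with $\lambda=0$ and $m_2=N$.

We may also assume that $\kappa(\beta)<p\beta$. The window potentials at the scale $\beta$ are bounded above on $\B$, so
\[
\log Z_N\le(\kappa(\beta)-p\beta)N\log N+O(N)\longrightarrow-\infty.
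\]
Moreover, $Z_{m_1}\le|z|^{C'}$ for large $N$, with a constant $C'\geq0$. For every fixed $m\ge m_1$, inequality \eqref{eq:dich} now gives $|Q_m(z)|\le C|z|^{pm+C'}$ on arbitrarily large circles. Hence $\deg Q_m\le pm+C'$. Letting $p\downarrow p_+$ proves the first part of \eqref{eq:degree}.

For the second part, take an irrational $p<p_-$, the pair with the smallest $b+pj$, and $|z|=N^{-\beta}$. For large $\beta$ we have $\kappa(-\beta)<-p\beta$. The same argument gives $|Q_m(z)|\le C|z|^{pm-C'}$ on arbitrarily small circles, so $\operatorname{ord}_0Q_m\ge pm-C'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Take $Q=P$. Propositions~\ref{prop:fixed} and~\ref{prop:scaled} do not require stability, so the window potentials $u_n$ converge to some $U$.

(i) The hypothesis implies that $P_n\neq0$ for large $n$, and that each $P_{n+i}$ is a $K$-linear combination of finitely many $\theta^jP_n$. By \eqref{eq:poly} and Lemma~\ref{lem:logder}, the non-negative functions $u_n-v_n$ tend to $0$ locally in measure. Lemma~\ref{lem:compact}(c) gives $v_n\to U$.

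(ii) Suppose that $v_n\not\to U$. Since $v_n\le u_n$, some subsequence converges almost everywhere to a function $v\le U$, possibly identically $-\infty$, with $v<U$ on a set of positive measure. Run the proof of Lemma~\ref{lem:euler} inside this subsequence. Choose $w$ as there, such that in addition $v(w)<U(w)$ and the non-zero roots of $\chi(w,\cdot)$ are simple with distinct moduli. In the notation of that proof, $y_n/W_n\to0$ and $\lambda=\log|\rho|$ for a root $\rho$.

Take $\epsilon>0$ such that $\rho$ is the only root whose modulus lies in $[{\rm e}^{\lambda-\epsilon},{\rm e}^{\lambda+\epsilon}]$. For a small rational $h>0$, apply Lemma~\ref{lem:dich} with exponent $\lambda+\epsilon$ between $n$ and $\lfloor(1+h)n\rfloor$, and with exponent $\lambda-\epsilon$ between $\lfloor(1-h)n\rfloor$ and $n$. Since $f_w'(1)=\lambda$, relation \eqref{eq:ftau} shows that in both cases $Z_n$ is the larger of the two end values when $n$ is large. Thus, for each fixed $k\in\Z$ and large $n$,
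\[
W_{n+k}\le C{\rm e}^{\lambda k+\epsilon|k|}W_n,
\]
with $C$ independent of $k$.

Along a further subsequence, $y_{n+k}/W_n\to y^*_k$ for every $k\in\Z$. The limit is a non-zero two-sided solution of the constant recurrence with characteristic polynomial $\chi(w,\cdot)$. The growth bound excludes all roots other than $\rho$, so $y_k^*=c\rho^k$ with $c\neq0$. This contradicts $y_0^*=0$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{AB}
Abathun A., B{\o}gvad R., Asymptotic distribution of zeros of a certain class of hypergeometric polynomials, \textit{Comput. Methods Funct. Theory} \textbf{16} (2016), 167--185.

\bibitem{BKW}
Beraha S., Kahane J., Weiss N.J., Limits of zeros of recursively defined families of polynomials, in Studies in Foundations and Combinatorics, Academic Press, New York, 1978, 213--232.

\bibitem{BR}
Bergkvist T., Rullg{\aa}rd H., On polynomial eigenfunctions for a class of differential operators, \textit{Math. Res. Lett.} \textbf{9} (2002), 153--171.

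\bibitem{Bez}
B\'ezivin J.-P., Une g\'en\'eralisation du th\'eor\`eme de Skolem--Mahler--Lech, \textit{Quart. J. Math. Oxford} \textbf{40} (1989), 133--138.

\bibitem{BH}
B{\o}gvad R., H\"agg C., A refinement for rational functions of P\'olya's method to construct Voronoi diagrams, \textit{J.~Math. Anal. Appl.} \textbf{452} (2017), 312--334.

\bibitem{BHS}
B{\o}gvad R., H\"agg C., Shapiro B., Rodrigues' descendants of a polynomial and Boutroux curves, \textit{Constr. Approx.} \textbf{59} (2024).

\bibitem{BBS}
Borcea J., B{\o}gvad R., Shapiro B., On rational approximation of algebraic functions, \textit{Adv. Math.} \textbf{204} (2006), 448--480.

\bibitem{DM}
van den Dries L., Miller C., On the real exponential field with restricted analytic functions, \textit{Israel J. Math.} \textbf{85} (1994), 19--56.

\bibitem{Hor}
H\"ormander L., Notions of convexity, Birkh\"auser, Boston, 1994.

\bibitem{JN}
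Janson S., Norfolk T.S., Zeros of sections of the binomial expansion, \textit{Electron. Trans. Numer. Anal.} \textbf{36} (2009), 27--38.

\bibitem{Kre}
Kreuser P., \"Uber das Verhalten der Integrale homogener linearer Differenzengleichungen im Unendlichen, Dissertation, T\"ubingen, 1914.

\bibitem{KVA}
Kuijlaars A.B.J., Van Assche W., The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients, \textit{J.~Approx. Theory} \textbf{99} (1999), 167--197.

\bibitem{Lip1}
Lipshitz L., The diagonal of a D-finite power series is D-finite, \textit{J.~Algebra} \textbf{113} (1988), 373--378.

\bibitem{Lip2}
Lipshitz L., D-finite power series, \textit{J.~Algebra} \textbf{122} (1989), 353--373.

\bibitem{Met}
Methfessel C., On the zeros of recurrence sequences with non-constant coefficients, \textit{Arch. Math.} \textbf{74} (2000), 201--206.

\bibitem{MS}
Mezzarobba M., Salvy B., Effective bounds for P-recursive sequences, \textit{J.~Symbolic Comput.} \textbf{45} (2010), 1075--1096.

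\bibitem{Pol}
P\'olya G., \"Uber die Nullstellen sukzessiver Derivierten, \textit{Math.~Z.} \textbf{12} (1922), 36--60.

\bibitem{Ram}
Ramis J.-P., Confluence et r\'esurgence, \textit{J.~Fac. Sci. Univ. Tokyo Sect.~IA Math.} \textbf{36} (1989), 703--716.

\bibitem{SV}
Saff E.B., Varga R.S., On the zeros and poles of Pad\'e approximants to ${\rm e}^z$.~III, \textit{Numer. Math.} \textbf{30} (1978), 241--266.

\bibitem{Sha}
Shapiro B., Van Vleck spectra of high-order Heun operators: finite-band universality and exterior asymptotics, arXiv:2607.02700.

\bibitem{ST}
Shapiro B., Tater M., On spectral polynomials of the Heun equation.~I, arXiv:0812.2321.

\bibitem{Sok}
Sokal A.D., Chromatic roots are dense in the whole complex plane, \textit{Combin. Probab. Comput.} \textbf{13} (2004), 221--261.

\bibitem{Sze}
Szeg\H{o} G., \"Uber eine Eigenschaft der Exponentialreihe, \textit{Sitzungsber. Berl. Math. Ges.} \textbf{23} (1924), 50--64.

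\bibitem{Szem}
Szemer\'edi E., On sets of integers containing no $k$ elements in arithmetic progression, \textit{Acta Arith.} \textbf{27} (1975), 199--245.

\bibitem{Zei}
Zeilberger D., A holonomic systems approach to special functions identities, \textit{J.~Comput. Appl. Math.} \textbf{32} (1990), 321--368.

\end{thebibliography}
\end{document}
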